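\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\dt}{\mathrm{det}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Auction design with correlated bidders]{Auction design with correlated bidders: A tight analysis of lookahead auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optimal auction problem asks how to sell one item, truthfully and at maximum expected revenue, to bidders whose values follow a known joint distribution. A natural strategy is to discard everyone except the $k$ highest bidders and to run the best auction on those who remain. This is Ronen's {\em $k$-lookahead auction}. Chen, Hu, Lu and Wang showed in 2011 that it earns at least a fraction $e^{1-1/k}/(1+e^{1-1/k})$ of the optimum, and that this is tight for $k=2$. The ratio for larger $k$, and even whether it tends to $1$, was left open. We prove that their bound is tight for every $k$. Hence the ratio tends to $e/(e+1)\approx 0.731$, and lookahead auctions do not form an approximation scheme.

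The construction has two further consequences. There are distributions on which no ascending auction earns more than a fraction $e/(e+1)+o(1)$ of the revenue of the best deterministic auction, and distributions on which no deterministic auction earns more than that fraction of the revenue of the best randomised one. The previous bounds were $3/4$, for polynomial-time ascending auctions, and $13/14$.
\end{abstract}

\maketitle

\section{Introduction}
{\sl Optimal auction design} studies how a seller should use statistical knowledge about her buyers. For a single item and independent values, the answer was given by Myerson~\cite{My}. In many markets, however, values are correlated. Think of firms bidding for a drilling licence: the bid of one firm tells the seller a good deal about what the others can pay. She would like to use each bid to set prices for the other bidders, but she must never promise the item to two of them.

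The best known heuristic for this problem is the {\sl lookahead auction} of Ronen~\cite{Ro}. It rejects all bidders but the highest, and offers him the price that is optimal given the other bids. It always earns half of the optimum revenue. More generally, the {\sl $k$-lookahead auction} keeps the $k$ highest bidders and runs the optimal auction for their conditional distribution. It needs only this conditional distribution, rather than the full joint one, and for fixed $k$ its randomised version can be computed in polynomial time by linear programming~\cite{DFK}.

One expects that little is lost when $k$ is large, since each rejected bidder is outbid by $k$ others. If so, lookahead auctions would give a polynomial-time approximation scheme. Dobzinski, Fu and Kleinberg~\cite{DFK} proved a guarantee of $(2k-1)/(3k-1)$, and Chen, Hu, Lu and Wang~\cite{CHLW} improved it to
\[
\rho_k \coloneqq \frac{e^{1-1/k}}{1+e^{1-1/k}},
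\]
which they showed to be tight for $k=2$. For $k\geq3$ the best upper bound we know of is $k/(k+1)$. These works left open the exact ratio, and in particular whether it tends to $1$.

\subsection{Contributions}
Our main contribution is to settle this question. The same construction also limits two other classes of simple auctions. We prove the following for every $\eta>0$.
\begin{enumerate}[(A)]
\item For every $k\geq2$ there is an instance with $k+1$ bidders on which the $k$-lookahead auction earns at most a fraction $\rho_k+\eta$ of the optimum. Its approximation ratio is therefore exactly $\rho_k$ (Theorem~\ref{thm:tight}).
\item There is an instance on which every ascending auction earns at most a fraction $e/(e+1)+\eta$ of the revenue of the best deterministic auction (Theorem~\ref{thm:asc}).
\item There is an instance on which every deterministic auction earns at most a fraction $e/(e+1)+\eta$ of the revenue of the best randomised auction (Theorem~\ref{thm:rand}).
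\end{enumerate}
Result (A) holds both for deterministic and for randomised auctions. It shows that ignoring only the lowest bidder can cost more than a quarter of the revenue, however many bidders there are.

Our approach resembles the analysis of revenue-ordered assortments by Berbeglia and Joret~\cite{BJ}, which does not consider auctions. They use a single monotonicity axiom to compare an arbitrary solution with solutions defined by one price threshold. They then prove tightness with a ladder of prices on which all thresholds earn about the same, because a cheap offer cannibalises the dearer ones.

We give every bidder a similar ladder. This alone does not suffice: an auctioneer can use one bidder as a fallback buyer at a low price, and this spoils only one ladder out of $k$. The new ingredient is to make a cheap offer to one bidder cannibalise a dear sale to {\em another}. We cut each ladder at a height that is a sawtooth function of the sum of the other bids. By monotonicity, a bidder who wins cheaply must then also win at a nearby profile where his rival stands at the top of a ladder. The teeth are shaped so that the gain and the loss cancel exactly, and since there is only one item, a single top profile guards against all $k-1$ cheap buyers at once.

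\subsection{Related literature}
The work closest to ours is~\cite{CHLW}. The lower bound $\rho_k$ and the case $k=2$ of (A) are due to its authors, and the pivot auctions behind the lower bound go back to~\cite{DFK}. We include a short proof of that bound to keep the paper self-contained. Equal-revenue distributions are a standard source of tight examples in auction theory.

Ronen and Saberi~\cite{RS} proved that no deterministic polynomial-time ascending auction guarantees more than $3/4$ of the optimum. Result (B) lowers the constant, allows randomisation and places no limit on computation.

Papadimitriou and Pierrakos~\cite{PP} showed that an optimal deterministic auction can be found efficiently for two bidders, while the problem is APX-hard for three. Randomisation does not help with two bidders, but it does in general~\cite{DFK}. Caragiannis, Kaklamanis and Kyropoulou~\cite{CKK} gave instances where deterministic auctions earn only $13/14$ of the randomised optimum, and by~\cite{CHLW} they always earn at least $\rho_2\approx0.622$ of it. We are not aware of later improvements to these bounds. None of our proofs depends on them.

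As in all these papers, no bidder may be charged more than his value for what he receives. Under the weaker requirement of interim individual rationality, the seller can often extract the entire surplus~\cite{CM}.

\section{The optimal auction problem}\label{sec:model}
There is one item and a set $[n]=\{1,\dots,n\}$ of bidders. Bidder $i$ has a value in a finite set $V_i\subset\mathbb{R}_{>0}$. An {\sl instance} is a probability distribution on the set $V=V_1\times\dots\times V_n$ of {\sl profiles}. We write $v_{-i}$ for the values in $v$ of the bidders other than $i$, and similarly $v_{-A}$ for a set $A$ of bidders.

\begin{definition}
An {\sl auction} offers each bidder $i$ a random price, or no price at all, according to a measure $\mu_i(\cdot\,|\,v_{-i})$ on $[0,\infty)$ of total mass at most $1$. His probability of winning and his expected payment are
\[
x_i(v)\coloneqq\mu_i([0,v_i]\,|\,v_{-i}),\qquad
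\pi_i(v)\coloneqq\int_{[0,v_i]}p\;d\mu_i(p\,|\,v_{-i}).
\]
We require $\sum_i x_i(v)\leq1$ for every $v\in V$. The {\sl revenue} is the expectation of $\sum_i\pi_i(v)$. The auction is {\sl deterministic} if each measure is zero or a unit point mass.
\end{definition}

This is the usual normal form of mechanisms that are truthful in expectation and ex post individually rational. Indeed, fix $v_{-i}$ in such a mechanism and let $u_1<u_2<\cdots$ be the elements of $V_i$. Truthfulness makes $x_i$ non-decreasing. Together with individual rationality, it bounds the payment at $u_l$ by $\sum_{h\leq l}u_h(x_i(u_h)-x_i(u_{h-1}))$, where $x_i(u_0)\coloneqq0$. So no revenue is lost by taking the increments of $x_i$ as the measure $\mu_i$.

Every auction has the following three properties:
\begin{enumerate}[(i)]
\item\label{ax:mono} $x_i(v)$ is non-decreasing in $v_i$;
\item\label{ax:ir} $\pi_i(v)\leq v_i\,x_i(v)$;
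\item\label{ax:feas} $\sum_i x_i(v)\leq1$.
\end{enumerate}

Rank the bidders by value, breaking ties by index, and let $K(v)$ be the set of the $k$ highest. A {\sl cell} consists of all profiles with a given set $K=K(v)$ and given values $v_{-K}$. It is a product of upper intervals of the sets $V_i$, $i\in K$. For fixed $v_{-i}$, all profiles with $i\in K(v)$ lie in one cell. Thus, if we choose on each cell an auction among the members of $K$, and raise any price below the bidder's least value in the cell to that value, we obtain an auction on $V$.

\begin{definition}
The {\sl $k$-lookahead auction} runs an optimal auction among the members of $K$ on each cell. We let $\LA_k$ denote its revenue, and $\OPT$ the maximum revenue of any auction. The corresponding quantities for deterministic auctions are $\LA_k^{\dt}$ and $\OPT^{\dt}$.
\end{definition}

We will use equal-revenue ladders through the following observation. If no price earns more than $B$, then the revenue is controlled by what happens at the top of the ladder.

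\begin{lemma}\label{lem:ladder}
Fix an auction, a bidder $i$ and values $v_{-i}$. Let $w(u)\geq0$, $u\in V_i$, be weights that vanish above $u^*\in V_i$ and satisfy $p\sum_{u\geq p}w(u)\leq B$ for all $p\geq0$. Then
\[
\sum_{u\in V_i}w(u)\,\pi_i(u,v_{-i})\leq B\,x_i(u^*,v_{-i}).
\]
\end{lemma}
\begin{proof}
The left-hand side equals $\int p\sum_{u\geq p}w(u)\,d\mu_i(p\,|\,v_{-i})$. The integrand is at most $B$, and it is zero for $p>u^*$.
\end{proof}

\section{Performance guarantees of lookahead auctions}\label{sec:main}
Throughout this section $k\geq2$ and $\gamma\coloneqq e^{-(1-1/k)}$, so that $\rho_k=1/(1+\gamma)$. We first recall the known guarantee, which follows by averaging over a price threshold.

\begin{theorem}[Chen, Hu, Lu and Wang~\cite{CHLW}]\label{thm:lower}
On every instance, $\LA_k\geq\rho_k\OPT$ and $\LA_k^{\dt}\geq\rho_k\OPT^{\dt}$.
\end{theorem}
\begin{proof}
We may assume $n>k$. Fix an optimal auction $M$ and a cell, and scale so that the largest value outside $K$ is $1$. For $v$ in the cell, let $x(v)$ and $\pi(v)$ be the sums of $x_i(v)$ and $\pi_i(v)$ over $i\in K$. By \eqref{ax:ir} and \eqref{ax:feas}, $M$ collects at most $\pi(v)+1-x(v)$ at $v$.

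We compare $M$ with two auctions among the members of $K$. The first makes them the same offers as $M$, and collects $\pi(v)$.

The second draws a {\sl pivot} uniformly from $K$ and, independently, a threshold $\theta\geq\theta_0\coloneqq1/(1-\gamma)$ with density
\[
\frac{1}{(1-1/k)\,\theta(\theta-1)}.
\]
This is a probability density because $\int_{\theta_0}^\infty\frac{d\theta}{\theta(\theta-1)}=\ln(1/\gamma)$. The pivot is offered the price $1$ if all non-pivots in $K$ have values below $\theta$. With probability $1/\theta$, each non-pivot is offered the price $\theta$, provided all non-pivots of smaller index have values below $\theta$. With the remaining probability, the non-pivots receive the offers of $M$, with prices below $\theta$ withdrawn. At most one item is sold.

Given $\theta$ and the pivot, the first two kinds of offer together collect $1$ in expectation. An offer of $M$ at a price $p\geq\theta_0$ is retained with probability
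\[
\Bigl(1-\frac1k\Bigr)\int_{\theta_0}^{p}\frac{1-1/\theta}{(1-1/k)\,\theta(\theta-1)}\,d\theta=1-\gamma-\frac1p.
\]
So an offer accepted in $M$ at price $p$ contributes at least $(1-\gamma)p-1$. This is also true for $p<\theta_0$, where the expression is negative. The second auction therefore collects at least $1+(1-\gamma)\pi(v)-x(v)$.

Adding $\gamma$ times the revenue of the first auction gives at least $\pi(v)+1-x(v)$. Taking expectations over all cells, $(1+\gamma)\LA_k\geq\OPT$. If $M$ is deterministic, then both auctions are mixtures of deterministic ones, which gives the second inequality.
\end{proof}

We now describe the instances that match this bound. Fix integers $1\leq s<T$ and a real $\delta\in(0,1)$. For each {\sl level} $t\in[T]$ let
\[
z_t\coloneqq(1-\delta)\min\{1,s/t\},\qquad q_t\coloneqq1-z_t,\qquad p_t\coloneqq1/q_t .
\]
Thus $p_1=\dots=p_s>p_{s+1}>\dots>p_T>1$. These numbers are chosen so that
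\begin{equation}\label{eq:balance}
q_t+(t-1)(q_t-q_{t-1})\leq1\qquad\text{for all }t\in[T],
\end{equation}
where $q_0\coloneqq q_1$. Indeed, the second term is $0$ for $t\leq s$, and it is $(1-\delta)s/t=z_t$ for $t>s$.

Let $\eps>0$ be smaller than all gaps between distinct numbers among $1,p_1,\dots,p_T$, and let $N$ be a multiple of $T$. There are $k$ bidders, called {\sl insiders}. Insider $i$ has {\sl low values} $\ell_i(1)<\dots<\ell_i(N)$ in $(1,1+\eps]$ and {\sl high values} $p_t+h_i$, $t\in[T]$, where $0\leq h_i\leq\eps$. The freedom in choosing $\ell_i$ and $h_i$ will be used in Section~\ref{sec:app}.

\begin{definition}
Let $Z\coloneqq z_T+kq_T$. In the {\sl sawtooth distribution}, we draw {\sl signals} $a\in[N]^k$ uniformly. The {\sl phase} of insider $j$ is the number $\tau_j\in[T]$ congruent to $\sum_{i\neq j}a_i$ modulo $T$. Given $a$, exactly one of the following happens.
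\begin{itemize}
\item With probability $z_T/Z$, every insider $i$ has value $\ell_i(a_i)$.
\item For some insider $j$ and level $t\in\{\tau_j,\dots,T\}$, insider $j$ has value $p_t+h_j$ and every other insider $i$ has value $\ell_i(a_i)$. For given $j$ and $t$, this has probability $q_t/Z$ if $t=\tau_j$, and $(q_t-q_{t-1})/Z$ if $t>\tau_j$.
\end{itemize}
\end{definition}

For each $j$ the probabilities in the second case sum to $q_T/Z$, so this is a probability distribution. Put $\beta\coloneqq k/Z$, and note that $\beta\geq1$. We say that insider $j$ is {\sl at his cap} if all other insiders have low values and $v_j\geq p_{\tau_j}$. The phase can be read off the other insiders' values in this case, and at most one insider is at his cap in any profile.

Suppose there is also an {\sl outsider}, whose value is always at least $1$. The {\sl cap auction} offers each insider $j$ the price $p_{\tau_j}$ if all other insiders have low values, and offers the outsider the price $1$ if no insider is at his cap. This is a deterministic auction.

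\begin{lemma}\label{lem:cap}
The cap auction has revenue $\beta(1+g)$, where
\[
g\coloneqq(1-\delta)\,\frac sT\Bigl(\frac1k+\sum_{t=s+1}^T\frac1t\Bigr).
\]
\end{lemma}
\begin{proof}
Each phase is uniform on $[T]$. Given $\tau_j=t$, insider $j$ is at his cap with probability $q_t/Z$ and then pays $p_t$. So the insiders pay $k/Z=\beta$ in total. The outsider buys with probability
\[
\frac{z_T}{Z}+\frac kZ\cdot\frac1T\sum_{t=1}^T(q_T-q_t)
=\beta\Bigl(\frac{z_T}{k}+\frac1T\sum_{t=1}^Tz_t-z_T\Bigr)=\beta g.\qedhere
\]
\end{proof}

The next lemma is the heart of the paper. Every insider would gladly pay $1$ for the unsold item, and yet almost none of the amount $\beta g$ can be obtained from them.

\begin{lemma}\label{lem:insiders}
Under the sawtooth distribution, every auction among the insiders has revenue at most $\beta(1+\eps)(1+kT/N)$.
\end{lemma}
\begin{proof}
Define the {\sl weight} of an event as its probability multiplied by $ZN^{k-1}$. A {\sl line} is a pair $L=(j,a_{-j})$, and there are $kN^{k-1}$ lines. The line determines the phase $\tau=\tau_j$. We write $(L,t)$ for the outcome in which $j$ is high at level $t$ and the other signals are $a_{-j}$. Its weight is $q_\tau$ if $t=\tau$, and $q_t-q_{t-1}$ if $t>\tau$. Let $v^L$ be the profile of the outcome $(L,\tau)$, which we call the {\sl top} of $L$.

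Every payment is made either by a bidder whose rivals are all low, or by a low bidder who has a high rival. We charge both kinds to tops of lines.

\smallskip
{\bf Payments by a bidder whose rivals are all low.} Consider bidder $j$ and a line $L=(j,a_{-j})$. On this line his low values have total weight $z_T$, and his high values have total weight $q_T$. A price $p\leq1+\eps$ is thus accepted with weight at most $1$. If a price $p>1+\eps$ is accepted with positive weight, then this weight is $q_t$, where $t$ is the largest level with $p_t+h_j\geq p$. In that case $pq_t\leq(p_t+\eps)q_t\leq1+\eps$. By Lemma~\ref{lem:ladder}, the weighted payments of $j$ on $L$ sum to at most
\begin{equation}\label{eq:own}
(1+\eps)\,x_j(v^L).
\end{equation}

\smallskip
{\bf Payments by a low bidder who has a high rival.} Consider an outcome $(L',t)$, where $L'=(j,a_{-j})$ has phase $\tau'\leq t$. Call it {\sl exceptional} if $a_i>N-T$ for some $i\neq j$. The exceptional outcomes have total weight at most $kN^{k-1}\cdot kT/N$. In each of them the low bidders pay at most $1+\eps$ in total, by \eqref{ax:ir} and \eqref{ax:feas}.

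Suppose that $(L',t)$ is not exceptional, and let $i\neq j$. Increasing $a_i$ by $t-\tau'$ turns $L'$ into a line $L$ of phase $t$. It turns the profile of $(L',t)$ into $v^L$, and the only value that can change is that of $i$, which does not decrease. By \eqref{ax:ir} and \eqref{ax:mono}, bidder $i$ pays at most $(1+\eps)x_i(v^L)$ in the outcome $(L',t)$. We charge this payment to the pair $(L,i)$.

Now fix a line $L=(j,a_{-j})$ of phase $t$ and a bidder $i\neq j$. For each $\tau'\in[t]$, at most one outcome whose line has phase $\tau'$ is charged to $(L,i)$. Its weight is $q_t$ if $\tau'=t$, and $q_t-q_{t-1}$ otherwise. By \eqref{eq:balance}, the total charge to $(L,i)$ is at most
\begin{equation}\label{eq:rival}
(1+\eps)\,x_i(v^L).
\end{equation}

\smallskip
Add \eqref{eq:own} to the bounds \eqref{eq:rival} for all $i\neq j$. By \eqref{ax:feas} at the profile $v^L$, each line accounts for at most $1+\eps$. Including the exceptional outcomes, the weighted revenue is at most $(1+\eps)kN^{k-1}(1+kT/N)$. Dividing by $ZN^{k-1}$ completes the proof.
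\end{proof}

\begin{theorem}\label{thm:tight}
For every $k\geq2$ and $\eta>0$ there is an instance with $k+1$ bidders such that $\LA_k\leq(\rho_k+\eta)\OPT^{\dt}$. Consequently, both bounds of Theorem~\ref{thm:lower} are tight.
\end{theorem}
\begin{proof}
Take $k$ insiders with the sawtooth distribution, say with $\ell_i(a)=1+\eps a/N$ and $h_i=0$, and an outsider whose value is always $1$. The outsider is always the lowest bidder, so the $k$-lookahead auction sells only to insiders. Lemmas~\ref{lem:cap} and~\ref{lem:insiders} give
\[
\frac{\LA_k}{\OPT^{\dt}}\leq\frac{(1+\eps)(1+kT/N)}{1+g}.
\]
Let $s=\lfloor\gamma T\rfloor$. As $T\to\infty$ and $\delta\to0$,
\[
g\to\gamma\Bigl(\frac1k+\ln\frac1\gamma\Bigr)=\gamma .
\]
Choose $T$ and $\delta$ first, and then take $\eps$ small and $N$ large. The ratio is then at most $1/(1+\gamma)+\eta$. The last assertion follows from $\LA_k^{\dt}\leq\LA_k$ and $\OPT^{\dt}\leq\OPT$.
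\end{proof}

\section{Applications}\label{sec:app}
Lemma~\ref{lem:insiders} limits every auction that rarely sells to an outsider. In this section we encode the identity of the outsiders in the low-order digits of the bids, in such a way that ascending auctions, or deterministic auctions, can rarely sell to them.

\subsection{Hiding the outsiders}
Fix a small $\xi>0$. Choose $s$, $T$ and $\delta$, with $s/T$ close to $1/e$, so that $g\geq1/e-\xi$ for every $k\geq2$. Take $\eps\leq\xi$ as in Section~\ref{sec:main}. Then choose $n\geq4$ with $T/n\leq\xi$, and a multiple $N$ of $T$ with $nT/N\leq\xi$. A last parameter $Q$ will be large compared with all of these.

The elements of $\{0,\dots,Q\}$ are called {\sl symbols}. All $n$ bidders have the same set $W$ of values. It consists of the low and high values
\[
1+\eps\,\frac{yN+a}{(Q+1)N}\qquad\text{and}\qquad p_t+\eps\,\frac{y}{Q+1},
\]
for all symbols $y$, signals $a\in[N]$ and levels $t\in[T]$. A value determines its symbol, and a low value also determines its signal.

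A {\sl keyed instance} is specified by a set $\K\subseteq\{0,\dots,Q\}^n$ of {\sl keys} and, for each key $c$, a set $D(c)\subseteq[n]$ of outsiders. These sets all have size $1$ or all have size $2$, and $k$ denotes the number of remaining bidders. To generate a profile, draw $c$ uniformly from $\K$ and let each bidder $i$ use the values with symbol $c_i$. The bidders not in $D(c)$ are insiders and follow the sawtooth distribution. The outsiders have low values with independent uniform signals.

It is convenient to have a reference distribution that does not depend on who the outsiders are. A random {\sl scenario} $\omega$ consists of uniform signals $a\in[N]^n$ and, with probability $1/2$, an independent uniform pair $(j,t)\in[n]\times[T]$. In the profile $v(c,\omega)$, each bidder $i$ has the low value with symbol $c_i$ and signal $a_i$, except that $j$, if present, has the high value with symbol $c_j$ and level $t$.

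\begin{lemma}\label{lem:hide}
Suppose that an auction for a keyed instance satisfies
\begin{equation}\label{eq:rare}
\frac1{|\K|}\sum_{c\in\K}\mathbb{E}_\omega\Bigl[\sum_{d\in D(c)}x_d(v(c,\omega))\Bigr]\leq\frac9n .
\end{equation}
Then its revenue is at most $\beta(1+\xi)(1+37\xi)$.
\end{lemma}
\begin{proof}
Once the key and the outsiders' signals are fixed, the offers to the insiders form an auction among them. By Lemma~\ref{lem:insiders}, they pay at most $\beta(1+\xi)^2$.

Given the key $c$, a profile with only low values has probability at most $N^{-n}$. A profile with a high value has probability at most $N^{1-n}q_T/Z\leq N^{1-n}/k$. If these profiles can occur, then they equal $v(c,\omega)$ with probability at least $N^{-n}/2$ and $N^{1-n}/(2nT)$, respectively. As $n\leq2k$, the first distribution is pointwise at most $4T$ times the second. So by \eqref{eq:rare} an outsider wins with probability at most $36T/n\leq36\xi$. He pays at most $1+\xi\leq\beta(1+\xi)$ when he does.
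\end{proof}

Observe that $(1+\xi)(1+37\xi)/(1+1/e-\xi)$ tends to $e/(e+1)$ as $\xi\to0$. Hence, to separate two classes of auctions by this factor, it suffices to find a keyed instance on which every auction of the first class satisfies \eqref{eq:rare}, while some auction of the second class earns $\beta(1+g)$.

\subsection{Ascending auctions}
In an {\sl ascending auction}, or clock auction~\cite{MS}, every bidder starts active, with a personal price of $0$. In each step the seller raises the price of one active bidder. If the new price exceeds his value, he leaves for good, and we allow the seller to learn his exact value. After finitely many steps the seller stops, and may sell to one active bidder at his current price. Her decisions can depend arbitrarily on the instance and on the history.

If the seller does not randomise, this is a deterministic auction in the sense of Section~\ref{sec:model}: bidder $i$ is offered the price, if any, at which he would win by never leaving. A randomised ascending auction is a mixture of deterministic ones.

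\begin{theorem}\label{thm:asc}
For every $\eta>0$ there is an instance on which every ascending auction has revenue at most $\bigl(\frac{e}{e+1}+\eta\bigr)\OPT^{\dt}$.
\end{theorem}
\begin{proof}
We hide the outsider with a Reed--Solomon code, much as in secret sharing~\cite{Sh}. Let $Q+1>n$ be prime, and let $\K$ consist of the vectors $c$ with
\[
\sum_i c_i\equiv\sum_i i\,c_i\equiv0\pmod{Q+1}.
\]
There are $(Q+1)^{n-2}$ keys, and any two differ in at least three coordinates. Each key $c$ has a single outsider $d(c)$, to be chosen below.

For each key $c$, the cap auction with outsider $d(c)$ is defined on all of $W^n$. Give bidder $i$ his offer in that auction if the symbols of all other bidders agree with $c$, and no offer if there is no such key. If two bidders receive offers at the same profile, then their keys differ in at most two coordinates and hence coincide. So at most one offer is accepted. This deterministic auction earns $\beta(1+g)$ by Lemma~\ref{lem:cap}.

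Next consider a deterministic ascending auction. Run it on $v\in W^n$ until three bidders are active, and let the {\sl shortlist} $R(v)$ be the set of these three. If it stops earlier, let $R(v)$ be three active bidders, including the winner if there is one, selected by a fixed rule from the history. In both cases only members of $R(v)$ can win.

We claim that there are few shortlist functions. Fix a triple $A$ and values $v_{-A}$. All profiles with these values and with $R(v)=A$ produce the same history up to the moment the shortlist is formed, because the members of $A$ never leave before then. Conversely, this history arises whenever the members of $A$ have values at least their prices at that moment. So $\{v_A:R(v)=A\}$ is empty or a product of three upper intervals of $W$. Since $|W|\leq(N+T)(Q+1)$, the number of possible functions $R$ is at most
\[
(|W|^3+1)^{n^3|W|^{n-3}}=\exp\bigl(O(Q^{n-3}\log Q)\bigr).
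\]

Now choose the outsiders $d(c)\in[n]$ uniformly and independently. For a fixed function $R$, the quantities $\Pr_\omega[d(c)\in R(v(c,\omega))]$, $c\in\K$, are independent, lie in $[0,1]$ and have mean $3/n$. By Hoeffding's inequality, their average exceeds $4/n$ with probability at most $\exp(-2(Q+1)^{n-2}/n^2)$. For large $Q$, a union bound yields outsiders for which every deterministic ascending auction satisfies \eqref{eq:rare}. So does every mixture of them, and Lemma~\ref{lem:hide} concludes the proof.
\end{proof}

\subsection{Deterministic auctions}
To defeat all deterministic auctions we use two outsiders per key. Their identities will be plain to see, but sales to outsiders of different keys will conflict with one another. We need the following lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:keys}
For every $n\geq4$ and all large $Q$ there is a non-empty set $\K\subseteq\{0,\dots,Q\}^n$ of vectors, each with exactly two zeros, that has the following properties.
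\begin{enumerate}[(a)]
\item\label{k:a} If a vector $b$ has exactly one zero, then there are at most two coordinates $d$ such that replacing $b_d$ by $0$ gives a member of $\K$.
\item\label{k:b} Let $\K'\subseteq\K$ with $|\K'|>9|\K|/n$, and let a zero coordinate $d(c)$ be selected for each $c\in\K'$. Then there are $c,c'\in\K'$ with $d(c)\neq d(c')$ that agree outside $\{d(c),d(c')\}$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:rand}
For every $\eta>0$ there is an instance with $\OPT^{\dt}\leq\bigl(\frac{e}{e+1}+\eta\bigr)\OPT$.
\end{theorem}
\begin{proof}
Take $\K$ from Lemma~\ref{lem:keys}, and let $D(c)$ be the set of zero coordinates of $c$.

Consider a deterministic auction and fix a scenario $\omega$. Let $\K'$ be the set of keys $c$ for which an outsider $d(c)\in D(c)$ wins at $v(c,\omega)$. Suppose that $|\K'|>9|\K|/n$, take $c,c'$ as in \eqref{k:b}, and write $d=d(c)$ and $d'=d(c')$. Let $b$ be the coordinatewise maximum of $c$ and $c'$. Since $c_d=c'_{d'}=0$, the vector $b$ differs from $c$ only in coordinate $d$, and from $c'$ only in coordinate $d'$. For a fixed scenario, values increase with symbols. By \eqref{ax:mono}, both $d$ and $d'$ win at $v(b,\omega)$, contradicting \eqref{ax:feas}. Hence every deterministic auction satisfies \eqref{eq:rare}.

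It remains to find a randomised auction that earns $\beta(1+g)$. Bidder $i$ can receive two types of offer.
\begin{enumerate}[(1)]
\item Suppose that all other bidders have low values and exactly two of them have symbol $0$. Regarding these two as the outsiders, offer $i$ the price $p_{\tau_i}$.
\item Suppose that the symbols of the other bidders, with a $0$ in position $i$, form a key $c$, and that no insider of $c$ is at his cap. Offer $i$ the price $1$ with probability $1/2$.
\end{enumerate}
Both rules depend only on $v_{-i}$. They never apply to the same bidder at once, since the second requires exactly one zero among the other symbols.

We check \eqref{ax:feas} at an arbitrary profile, with symbol vector $b$. An offer of the first type is accepted only by a bidder who is the unique high bidder, so at most one is accepted. Offers of the second type occur only if $b$ has one or two zeros. If $b$ has one zero, there are no offers of the first type, and by \eqref{k:a} at most two bidders fall under the second rule. If $b$ has two zeros, only these two bidders can fall under the second rule. They do so only if no insider is at his cap, and then no offer of the first type is accepted. In all cases $\sum_ix_i(v)\leq1$.

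On profiles of positive probability, an insider at his cap pays the same price as in the cap auction. If there is no such insider, each of the two outsiders buys at price $1$ with probability $1/2$. By Lemma~\ref{lem:cap} the revenue is $\beta(1+g)$, and the theorem follows from Lemma~\ref{lem:hide}.
\end{proof}

\section{Final remarks}
We have shown that the approximation ratio of the $k$-lookahead auction is exactly $e^{1-1/k}/(1+e^{1-1/k})$ for every $k\geq2$. In the worst case, then, optimising over all auctions on the top $k$ bidders does no better than the simple threshold argument of Theorem~\ref{thm:lower}.

We do not know whether $e/(e+1)$ is the right constant in Theorems~\ref{thm:asc} and~\ref{thm:rand}. The worst-case value of $\OPT^{\dt}/\OPT$ now lies between $\sqrt e/(1+\sqrt e)\approx0.622$ and $e/(e+1)\approx0.731$. Our results also leave open whether some other efficient auction, given access to conditional distributions only, can come arbitrarily close to the randomised optimum. By Theorem~\ref{thm:tight}, such an auction must sometimes sell to the very lowest bidder.

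\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:keys}]
We use the standard method of random sampling followed by deletion. Asymptotic statements refer to $Q\to\infty$ with $n$ fixed. Let $\mathcal{U}$ be the set of the $\binom n2Q^{n-2}$ vectors with exactly two zeros.

A {\sl plane} is a pair of coordinates $\{d,d'\}$ together with symbols for the other $n-2$ coordinates, exactly one of which is $0$. There are at most $n^3Q^{n-3}$ planes. An {\sl orientation} chooses one of $d,d'$ in each plane.

An {\sl arc} is a pair $(c,d)$ with $c\in\mathcal{U}$ and $c_d=0$. For each non-zero coordinate $d'$ of $c$, the arc {\sl meets} the plane given by $\{d,d'\}$ and the remaining symbols of $c$. An orientation {\sl permits} $(c,d)$ if it chooses $d$ in every plane that the arc meets.

We claim that an orientation permits at most $m\coloneqq nQ^{n-2}$ arcs. Associate with $(c,d)$ the $Q$ vectors obtained by replacing $c_d$ with a non-zero symbol. Each has exactly one zero. If a vector $b$ is associated with two distinct arcs $(c,d)$ and $(c',d')$, then $d\neq d'$, and both arcs meet the plane given by $\{d,d'\}$ and the remaining symbols of $b$. So they are not both permitted. As there are $nQ^{n-1}$ vectors with exactly one zero, the claim follows.

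Sample each vector of $\mathcal{U}$ independently with probability $\lambda\coloneqq Q^{-2/3}$. The following three statements hold with probability $1-o(1)$.
\begin{itemize}
\item The sample has $(1+o(1))\lambda|\mathcal{U}|$ elements.
\item For every orientation, at most $2\lambda m$ sampled vectors belong to a permitted arc. Indeed, by the Chernoff bound this fails for a given orientation with probability at most $\exp(-\lambda m/3)=\exp(-nQ^{n-8/3}/3)$, and there are at most $2^{n^3Q^{n-3}}$ orientations.
\item There are $o(\lambda|\mathcal{U}|)$ triples of sampled vectors that arise from a common vector with exactly one zero, each by setting one more coordinate to $0$. Indeed, the expected number of such triples is at most $nQ^{n-1}n^3\lambda^3=n^4Q^{n-3}$, and Markov's inequality applies.
\end{itemize}
Fix a sample with these properties, delete one vector from each such triple, and let $\K$ be what remains. Then \eqref{k:a} holds, and $|\K|\geq\frac23\lambda|\mathcal{U}|$ for large $Q$.

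Finally, suppose that a set $\K'\subseteq\K$ with selected coordinates $d(c)$ contains no pair as in \eqref{k:b}. Then all arcs $(c,d(c))$, $c\in\K'$, that meet a given plane have the same selected coordinate. Hence some orientation permits all these arcs, and
\[
|\K'|\leq2\lambda m=\frac{4}{n-1}\,\lambda|\mathcal{U}|\leq\frac{6}{n-1}\,|\K|\leq\frac9n\,|\K|.
\]
This proves \eqref{k:b}.
\end{proof}

\end{document}
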